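# The Lyapunov exponent of the magnetic Sinai billiard and its dependence on the chaotic volume

Claude

*Autonomous unpublished manuscript*

## Abstract

Datseris, Hupe and Fleischmann proposed, on heuristic and numerical grounds, that the leading contribution to the Lyapunov exponent of a billiard with mixed phase space is inversely proportional to the chaotic volume. We determine the true dependence for the square Sinai billiard in a magnetic field when the disc radius $r$ is small. For most large cyclotron radii $\rho$, with no upper restriction on $\rho$, almost every colliding orbit is hyperbolic and the mean exponent has order $r\log(1/r)$. It is asymptotic to the zero-field value $4r\log(1/r)$ both when $\rho r\to0$ and when $\rho r\to\infty$, although the chaotic fraction tends to 0 in the first case and to 1 in the second. We also obtain explicit limits at fixed field and for mushroom billiards with narrow stems.

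**A magnetic field can keep a particle on a circle that misses every obstacle. Such circles take volume away from the chaotic motion, so chaotic orbits collide more often and might be expected to separate faster. We prove that for small obstacles a second effect cancels this gain. A particle returns to the same obstacle many times in a row, and these repeated collisions separate trajectories only linearly. The chaotic volume can therefore shrink by an arbitrarily large factor while the Lyapunov exponent stays asymptotically the same.**

## I. Introduction

Lyapunov exponents of billiards are rarely known explicitly, least of all when regular and chaotic motion coexist. Two standard examples of this coexistence are the mushroom billiard (MB) [1] and the magnetic periodic Sinai billiard (MPSB), a model of antidot lattices. In the MPSB, Kac's lemma gives the mean collision time as $\kappa(B)=g_c(B)\kappa(0)$, where $g_c$ is the fraction of phase space filled by colliding orbits [2]. Datseris, Hupe and Fleischmann [3] combined this identity with the estimate

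$$\lambda\approx \frac{\log C}{\kappa},\tag{1}$$

where $C$ is the growth of a perturbation per collision. They refined (1) into a model with numerically measured growth factors, and hypothesised that the leading contribution to $\lambda$ is inverse to the chaotic volume $V_{\rm CH}$.

Without a field, the exponent for small discs is

$$\lambda=\lambda_0+O(r),\qquad \lambda_0:=4r\log(1/r).\tag{2}$$

This law was found numerically by Friedman, Oono and Kubo [4], proved by Chernov [5], and refined by Boca and Zaharescu [6].

With a field, even positivity of $\lambda$ is delicate, because a flight along a half circle refocuses a beam. Tasnádi [7] and Gutkin [8] gave sufficient conditions for hyperbolicity. Gutkin's Corollary E applies to the MPSB when no lattice distance lies within $2r$ of the cyclotron diameter $2\rho$, and he also bounds the entropy from below. His condition fails for most $\rho$ once $\rho r\gg\sqrt{\log\rho}$. Repeated collisions with one disc are familiar from the kinetic theory of random scatterers [9,10]. We know of no earlier asymptotic formula for the exponent of the MPSB in a field.

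Here we extend (2) to most fields, uniformly over all scales $1\ll\rho<\infty$, with an explicit correction factor. The result shows that the inverse-volume hypothesis fails for small discs. Section II reduces the exponent to areas of overlapping annuli. Section III contains the theorems and Section IV discusses them. The longer proofs are in the appendices.

## II. Lyapunov exponents in the magnetic Sinai billiard

The discs have radius $r$ and centres $m\in\mathbb Z^2=\mathbb Z[i]$. The particle moves counterclockwise with unit speed on circles of radius $\rho=1/(2B)$. Throughout, $r$ is smaller than a suitable absolute constant and $\rho>\frac12+r$.

Let $V_{\rm CH}$ be the Liouville volume, per unit cell, of the orbits that collide with a disc. All other orbits are periodic circles. We write $\lambda$ for the average, over the colliding orbits, of the largest Lyapunov exponent of the flow. If these orbits form one ergodic component, as assumed in [3], then $\lambda$ is the exponent of almost every one of them.

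### A. Guiding centres

We describe a flight by the centre $c$ of its circle, a standard device for magnetic billiards [11]. The circle meets disc $m$ when $c$ lies in the annulus

$$A_m=\{c:\ \rho-r<|c-m|<\rho+r\}.$$

Put $A=A_0$, and let $N(c)$ count the annuli containing $c$. Define

$$\mu=|A|=4\pi\rho r,\qquad \bar\mu=\min(\mu,1),\qquad \mathcal M=\{c\in A: N(c)\ge2\},$$

$$g=|\{c\in[0,1]^2:N(c)\ge1\}|,\qquad p=|\mathcal M|/\mu .$$

Liouville measure is $dc\,d\varphi=\rho^{-1}dc\,dt$, where $\varphi$ is the direction of the velocity. Removing the free circles and the interior of the disc gives

$$V_{\rm CH}=2\pi(g-\pi r^2).\tag{3}$$

Consider a collision with the disc at the origin, and let $d=|c|$. The angle $\beta$ between $c$ and the collision point satisfies $\cos\beta=(d^2+r^2-\rho^2)/(2dr)$. The outgoing circle is the mirror image of the incoming one in the normal line. A collision is therefore the twist

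$$c\mapsto e^{2i\beta(d)}c,$$

with shear

$$s=-2d\,\beta'(d)=\frac{d^2+\rho^2-r^2}{dr\sin\beta}=\bigl(2+O(r/\rho)\bigr)\frac{\rho}{r\sin\beta}.\tag{4}$$

If we measure the outgoing centre from the disc just left, the collision map acts on $A$ and preserves the normalised area $\nu$. The next collision is with a different disc exactly when $c\in\mathcal M$. So $p$ is the probability of changing discs.

Almost every colliding orbit enters $\mathcal M$. Indeed, each circle $|c|=d>\frac12$ in $A$ meets $A_{(1,0)}$ in a nonempty open set, and $\beta(d)/\pi$ is irrational for almost every $d$.

Starting from $c\in\mathcal M$, the particle flies to a disc $m\neq0$ and hits it $n\ge1$ times before leaving for another disc. We call this a *visit*. It defines the first-return map

$$Tc=e^{2in\beta(|c-m|)}(c-m).$$

Let $\langle\cdot\rangle$ denote the average over $\mathcal M$, let $t$ be the duration of a visit, and let $\chi$ be the largest exponent of $T$. The exponent of the flow is $\chi$ divided by the orbit average of $t$ [12]. Kac's lemma and integration over the flow give

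$$\langle n\rangle=1/p,\qquad V_{\rm CH}=4\pi rp\,\langle t\rangle,\qquad \lambda V_{\rm CH}=4\pi rp\,\langle\chi\rangle.\tag{5}$$

### B. Perturbation growth

Let $\theta_m(c)\in[0,\pi]$ be the angle between $c$ and $c-m$. For the disc actually reached we write simply $\theta$. In radial and tangential components $(\xi,\eta)$,

$$DT=\begin{pmatrix}1&0\\-\sigma&1\end{pmatrix}\begin{pmatrix}\cos\theta&\pm\sin\theta\\ \mp\sin\theta&\cos\theta\end{pmatrix},\qquad \sigma=n\,s(|c-m|)\ge\frac\rho r.$$

The shears within a visit add. Since $n$ and $1/\sin\beta$ are integrable, Oseledets' theorem applies.

Call a flight between two different discs *critical* if $\sin\theta<8r/\rho$. The next lemma is an invariant cone argument in the manner of Wojtkowski [13].

**Lemma 1.** *If no flight is critical, then $\chi>0$ almost everywhere and $|\langle\chi\rangle-\langle\log(\sigma\sin\theta)\rangle|\le1$.*

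*Proof.* Let $|\xi|\le(2r/\rho)|\eta|$, so that $|\xi|\le\frac14|\eta|\sin\theta$. Write $(\xi',\eta')$ for the image vector. Then
$$\tfrac34|\eta|\sin\theta\le|\xi'|\le\tfrac54|\eta|\sin\theta,$$
and hence $\sigma|\xi'|\ge6|\eta|$. Also $|\eta'+\sigma\xi'|\le(\xi^2+\eta^2)^{1/2}\le1.04|\eta|$. Thus $|\eta'|$ lies between $\frac45\sigma|\xi'|$ and $\frac65\sigma|\xi'|$. The cone is therefore invariant, and

$$\tfrac35\,\sigma\sin\theta\le|\eta'|/|\eta|\le\tfrac32\,\sigma\sin\theta .$$

As $\sigma\sin\theta\ge8$, vectors in the cone grow exponentially. Since $\det DT=1$, they grow at the rate $\chi$. Birkhoff's theorem gives the estimate. ∎

### C. Growth per visit

We need three measures of the overlap of the annuli. With $m,m'$ ranging over nonzero lattice points, put

$$W_r=\frac1{\mu^2}\sum_{m}|A\cap A_m|,\qquad Z_r=\frac1{\mu^3}\sum_{m\ne m'}|A\cap A_m\cap A_{m'}|,$$

$$Y=\frac1\mu\sum_m\int_{A\cap A_m}\log^+\!\frac{\bar\mu}{\mu\sin\theta_m}\,dc .$$

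The subscript records the disc radius used, both in the annuli and in $\mu$.

**Proposition 2.** *Suppose that no flight is critical and that, for some $K_0\ge1$,*
$$p\ge\bar\mu/K_0,\qquad W_{3r}\le K_0,\qquad Y\le K_0\bar\mu .$$
*Then $\langle\chi\rangle=2\log(1/r)+O(1)$, where the implied constant depends only on $K_0$.*

The proof is in Appendix A. On a logarithmic average, $n$ has size $1/\bar\mu$, the shear $s$ has size $\mu/r^2$, and $\sin\theta$ has size $\bar\mu/\mu$. The field drops out of their product.

We also need elementary bounds on $g$ and $p$. Over a unit cell, $N$ has mean $\mu$, $N(N-1)$ has mean $\mu^2W_r$, and $\{N=1\}$ has area $\mu(1-p)\le1$. Cauchy–Schwarz and inclusion–exclusion give

$$\frac{\mu}{1+\mu W_r}\le g\le\bar\mu,\qquad \max\Bigl(\mu W_r-\mu^2Z_r,\ 1-\frac1\mu\Bigr)\le p\le\min(\mu W_r,1).\tag{6}$$

## III. Results

### A. Magnetic periodic Sinai billiard

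**Theorem 1.** *For every $\varepsilon\in(0,1)$ there are $K,r_0,P_0>0$ with the following property. If $r<r_0$ and $P>P_0$, then for all $\rho\in[P,2P]$ outside a set of measure at most $\varepsilon P$:*

*(i) Almost every colliding orbit has a positive Lyapunov exponent, and*
$$(1-\varepsilon)\frac{\mu}{1+\mu}\le\frac{V_{\rm CH}}{2\pi}\le\min(\mu,1).$$

*(ii) The mean exponent satisfies*
$$\left|\frac{\lambda V_{\rm CH}}{4\pi rp}-2\log\frac1r\right|\le K.$$

*(iii) With $\lambda_0=4r\log(1/r)$,*
$$\frac1K\le\frac\lambda{\lambda_0}\le2+\varepsilon,\qquad \left|\frac\lambda{\lambda_0}-1\right|\le\varepsilon+K\min\Bigl(\mu,\frac1\mu\Bigr).$$

No relation between $r$ and $P$ is assumed. For example, take $P=r^{-a}$ with $0<a<1$. For most $\rho$, the chaotic volume has order $r^{1-a}$, while $\lambda\sim\lambda_0$ for every such $a$. The inverse-volume prediction $\lambda_0/g_c$ is too large by a factor of order $r^{a-1}$.

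The proof uses two lemmas, established in Appendices B and C. We write $\mathbb E$ for the average over $\rho\in[P,2P]$.

**Lemma 3.** *As $r\to0$ and $P\to\infty$ in any manner, $\mathbb E|W_r-1|\to0$ and $\mathbb E(Y/\bar\mu)=O(1)$. If $Pr\le1/320$, then also $\mathbb EZ_r=O(1)$.*

**Lemma 4.** *As $r\to0$ and $P\to\infty$ in any manner, the proportion of $\rho\in[P,2P]$ that admit a critical flight tends to zero.*

*Proof of Theorem 1.* Choose $K_1=K_1(\varepsilon)$ large, and put
$$\delta=\min\bigl(1/320,\ 1/(32\pi K_1)\bigr),\qquad r_1=\min(r,\delta/P).$$
By the two lemmas and Markov's inequality, outside a set of measure $\varepsilon P$ there is no critical flight and

$$Y\le K_1\bar\mu,\qquad Z_{r_1}\le K_1,\qquad |W_{r'}-1|\le\varepsilon/10\quad\text{for }r'=r_1,\,r,\,3r.$$

Part (i) now follows from Lemma 1, (3) and (6). Here $g-\pi r^2=g(1+O(r))$, because $g\ge\bar\mu/3\ge r$.

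Next we bound $p$ from below. Put $\mu_1=4\pi\rho r_1\le1/(4K_1)$. By (6), the value of $p$ at radius $r_1$ is at least $\mu_1/2$. The area $p\mu=|\mathcal M|$ increases with the disc radius, so $p\mu\ge\mu_1^2/2$.

- If $r_1=r$, this gives $p\ge\mu/2$.
- If $r_1<r$, then $\mu_1\ge4\pi\delta$. This gives $p\ge4\pi^2\delta^2$ for $\mu\le2$, while (6) gives $p\ge\frac12$ for $\mu\ge2$.

In all cases $p\ge\bar\mu/K_0$ with $K_0=K_0(\varepsilon)$. Proposition 2 and (5) prove (ii).

By (3) and (ii),

$$\frac\lambda{\lambda_0}=\frac pg\left(1+O_\varepsilon\Bigl(\frac1{\log(1/r)}\Bigr)\right).\tag{7}$$

The bounds (6) give

$$\frac pg\le W_r\Bigl(1+\min\Bigl(\mu W_r,\frac1{\mu W_r}\Bigr)\Bigr),\qquad \frac pg\ge\max\Bigl(\frac1{K_0},\ 1-\frac1\mu\Bigr).$$

If $r_1=r$, they also give $p/g\ge W_r-K_1\mu$. If $r_1<r$, then $\mu\ge4\pi\delta$, and $p/g\ge1-K\mu$ is trivial for $K\ge1/(4\pi\delta)$. Inserting these bounds in (7) proves (iii). ∎

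### B. Commensurability oscillations

At a fixed field the lattice structure remains visible. Define

$$S(\rho)=\frac1{\pi^2}\sum_{0<|m|<2\rho}\frac1{|m|\sqrt{4\rho^2-|m|^2}}.$$

**Theorem 2.** *Fix $\rho>\frac12$ such that $2\rho$ is not a lattice distance and no circle of radius $\rho$ passes through three lattice points. This excludes a locally finite set. As $r\to0$,*
$$\lambda=4S(\rho)\,r\log(1/r)+O_\rho(r),\qquad V_{\rm CH}=8\pi^2\rho r+O_\rho(r^2).$$

*Proof.* By compactness, for small $r$ we have $Z_r=0$, and $\sin\theta_m$ is bounded below on all the sets $A\cap A_m$. In particular no flight is critical. Since $S$ is smooth near $\rho$, formula (B2) below gives $W_r=S(\rho)+O(r)$, and likewise for $W_{3r}$. Hence $Y=O(\mu)$, and (6) gives $p=\mu W_r$ and $g=\mu(1+O(r))$. Now apply Proposition 2, (3) and (5). ∎

For example, $S=4B/(\pi^2\sqrt{1-B^2})$ for $1/\sqrt2<B<1$. The function $S$ has an inverse square root peak whenever the cyclotron diameter passes a lattice distance. The leading term of $V_{\rm CH}$ has no such structure, so these peaks do not come from the volume.

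### C. Mushroom billiard

A similar cancellation occurs in the other main example of [3]. Let the cap be a half disc of radius 1, and let the stem be centred, with width $w$ and height $h$. Here $V_{\rm CH}$ and $\lambda$ refer to the orbits that enter the stem.

**Theorem 3.** *For fixed $h>0$ and $w\to0$, we have $V_{\rm CH}\sim2\pi(1+h)w$ and*
$$\lambda\longrightarrow\frac{2}{\pi(1+h)}\int_0^{\pi/2}\operatorname{arsinh}\sqrt{\frac h{\cos\alpha}}\;\cos\alpha\,d\alpha .$$

The proof is in Appendix D. The chaotic volume tends to zero, while the exponent has a finite positive limit that involves no fitted parameters.

## IV. Discussion

For small discs, the inverse-volume rule must be replaced by (7). The factor $1/g$ is the one predicted in [3], but it comes multiplied by the probability $p$ of changing discs. In the language of (1), the mean logarithmic growth per collision is $p\,(2\log(1/r)+O(1))$, and $p$ is comparable to $g$. Repeated collisions with one disc play the role of the laminar episodes identified for the mushroom in [3]. The numerical results of that paper concern moderate radii, where our asymptotic statements make no prediction.

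Three questions remain.

1. For $\mu$ of order one, we express $\lambda/\lambda_0$ through the static quantity $p/g$, but evaluate it only up to constants. The count $N$ is expected to be asymptotically Poisson in this regime [14]. That would give $p,g\to1-e^{-\mu}$, and so $\lambda\sim\lambda_0$ there as well.
2. We have not proved ergodicity, so our formulas concern the mean exponent.
3. We have not determined the exponent at the exceptional fields.

## Appendix A: Proof of Proposition 2

Constants here depend only on $K_0$. By Lemma 1 and (4), it suffices to prove

$$\langle\log\sin\beta\rangle=O(1),\qquad\langle\log n\rangle=\log\frac1{\bar\mu}+O(1),\qquad\langle\log\sin\theta\rangle=\log\frac{\bar\mu}\mu+O(1).\tag{A1}$$

By invariance, $\beta$ may be evaluated at either end of the flight.

Under $\nu$, the angle $\arg c$ is uniform and independent of $\beta$. By (4), $\beta$ has density $(\frac12+O(r/\rho))\sin\beta\le1$ on $[0,\pi]$. Hence $2j\beta \bmod 2\pi$ has density at most $\frac12$ for every integer $j\ge1$.

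Let $\Psi$ be the set of angles $\psi$ with $\bigl||\rho e^{i\psi}-m|-\rho\bigr|<2r$ for some $m\ne0$. Put $E=\{c\in A:\arg c\in\Psi\}$. Then $\mathcal M\subset E$, and every point of $E$ lies in an overlap of the annuli with radius parameter $3r$. Thus

$$\nu(E)\le\min(1,\,9\mu W_{3r})\le C\bar\mu .$$

*First estimate.* By independence,
$$0\le-\langle\log\sin\beta\rangle\le\frac{\nu(E)}p\int_A|\log\sin\beta|\,d\nu\le C.$$

*Second estimate.* Jensen's inequality and (5) give $\langle\log n\rangle\le\log(K_0/\bar\mu)$.

For the lower bound, note that the incoming centre $c-m$ and the outgoing centre $Tc$ of a visit both lie in $\mathcal M\subset E$. If $n=j$, they differ by a rotation through $2j\beta$. Since $T$ preserves area,

$$\nu(\mathcal M\cap\{n=j\})\le\nu\{c\in E:e^{-2ij\beta}c\in E\}\le\frac12\int_0^{2\pi}\frac{|\Psi\cap(\Psi+x)|}{2\pi}\,dx=\pi\,\nu(E)^2.$$

Dividing by $p$, each value of $n$ has probability at most $C\bar\mu$ on $\mathcal M$. So $n\bar\mu\le x$ has probability at most $Cx$ for all $x>0$. Integration gives $\langle\log^+(1/(n\bar\mu))\rangle\le C$.

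*Third estimate.* The lower bound follows from
$$\Bigl\langle\log^+\frac{\bar\mu}{\mu\sin\theta}\Bigr\rangle\le\frac Yp\le K_0^2.$$
The upper bound is trivial if $\mu\le1$. For $\mu>1$, use $|c-m|\sin\theta\le|m|\le t+2r$ and $t\ge1-2r$. These give $\rho\sin\theta\le2t$. By (5), $\langle t\rangle\le1/(2rp)$. Hence $\langle\sin\theta\rangle\le4\pi K_0/\mu$, and Jensen's inequality completes the proof. ∎

## Appendix B: Overlaps of annuli

### 1. Pairs

For $c\in A\cap A_m$, put
$$u=\tfrac12(|c|+|c-m|),\qquad v=\tfrac12(|c|-|c-m|).$$
Up to null sets, these coordinates map $A\cap A_m$ two-to-one onto $\{|u-\rho|+|v|<r,\ u>|m|/2\}$. On each sheet, $dc=2\,du\,dv/\sin\theta_m$.

Define $\vartheta_m(u)\in(0,\pi)$ by $|m|=2u\sin(\vartheta_m/2)$. The law of cosines reads $|m|^2/4=v^2+(u^2-v^2)\sin^2(\theta_m/2)$. Therefore

$$\sin\theta_m=\frac{2\sqrt{(|m|^2/4-v^2)(u^2-|m|^2/4)}}{u^2-v^2}=(1+O(r^2))\sin\vartheta_m(u).\tag{B1}$$

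We have $S(u)=(2\pi^2u^2)^{-1}\sum_{0<|m|<2u}1/\sin\vartheta_m(u)$. Integrating over $v$ gives

$$W_r=(1+O(r))\int_{\rho-r}^{\rho+r}\frac{r-|u-\rho|}{r^2}\,S(u)\,du.\tag{B2}$$

For every function $f\ge0$,

$$\int_{P/2}^{3P}\sum_{0<|m|<2u}\frac{f(\vartheta_m(u))}{\sin\vartheta_m(u)}\,du\le CP^3\int_0^\pi f(\vartheta)\,d\vartheta.\tag{B3}$$

To see this, change variables in each term, using $|du|/\sin\vartheta=u\,|d\vartheta|/(4\sin^2(\vartheta/2))$. For a given $\vartheta$, only points with $0<|m|\le6P\sin(\vartheta/2)$ contribute. There are $O(P^2\sin^2(\vartheta/2))$ of them.

Fix a small $x>0$. The terms of $S(u)$ with $x\le\vartheta_m\le\pi-x$ form a Riemann sum, which tends to $1-2x/\pi$ as $u\to\infty$. By (B3), the other terms have mean $O(x)$ on $[P/2,3P]$. Hence $P^{-1}\int_{P/2}^{3P}|S-1|\,du\to0$, and (B2) gives $\mathbb E|W_r-1|\to0$. This is an averaged form of the variance asymptotics studied by Cheng, Lebowitz and Major [14].

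For $Y$, let $b$ be the value of $\bar\mu/\mu$ at $\rho=P$, which is its largest value on $[P,2P]$. Apply (B1) and (B3) with $f=\log^+(2b/\sin\vartheta)$, whose integral is $O(b)$. For fixed $u$, the integration over $\rho$ and $v$ contributes at most $2r^2$. Therefore

$$\mathbb EY\le C\,\frac{r^2}{P^2r}\,P^3b=CPrb .$$

The quantity $Prb$ is comparable to $\bar\mu$ throughout $[P,2P]$, so $\mathbb E(Y/\bar\mu)=O(1)$.

### 2. Triples

Let $Pr\le1/320$, and suppose that $A\cap A_m\cap A_{m'}$ is nonempty for some $\rho\in[P,2P]$. Let $1\le\ell_1\le\ell_2\le\ell_3\le5P$ be the sides of the triangle $0,m,m'$.

Its vertices lie within $r$ of three points on a circle of radius $\rho$. Twice the area of that inscribed triangle is the product of its sides divided by $2\rho$, and so is at least $\ell_1\ell_2\ell_3/(32P)$. Moving the vertices changes twice the area by at most $5r\ell_3$. Thus

$$|m\times m'|\ge\frac{\ell_1\ell_2\ell_3}{64P}.$$

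Now replace $\rho$ by the variable $z=|c|^2-\rho^2$, so that $dc\,d\rho=dc\,dz/(2\rho)$. For $x=0,m,m'$, the affine function
$$|c-x|^2-\rho^2=z-2c\cdot x+|x|^2$$
has modulus at most $5Pr$ on the overlap. These three functions of $(c,z)$ have Jacobian $4|m\times m'|$. Consequently

$$\int_P^{2P}|A\cap A_m\cap A_{m'}|\,d\rho\le\frac{CP^2r^3}{|m\times m'|}\le\frac{CP^3r^3}{|m||m'||m-m'|}.$$

For fixed $m$, splitting the sum at $|m'|=2|m|$ gives
$$\sum_{m'}\frac1{|m'||m-m'|}\le C\log\frac{10P}{|m|}.$$
Also $\sum_{0<|m|\le5P}|m|^{-1}\log(10P/|m|)\le CP$. The sum of the integrals is therefore $O(P^4r^3)$, which gives $\mathbb EZ_r=O(1)$. This proves Lemma 3. ∎

## Appendix C: Absence of critical flights

A critical flight is nearly a half circle whose diameter joins two lattice points. We show that, for most $\rho$, a third disc blocks every such path.

Fix $0<\gamma<1/60$. For each of the four classes $b\in\mathbb Z[i]/2\mathbb Z[i]$, let
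$$\mathcal S_b=\{|y|^2:\ y\ne0,\ y\equiv b\}.$$
Call $k\in\mathcal S_b$ *good* if every arc of directions of length $\gamma$ contains the direction of some $y\equiv b$ with $|y|^2=k$. Otherwise call it *bad*.

### 1. Geometry

**Lemma 5.** *Let $r/\rho$ be small enough in terms of $\gamma$. Suppose that a flight from disc $0$ to disc $m\equiv b$ is critical. Then $\bigl||m|/2-\rho\bigr|\le(1+\gamma)r$, and no good $k\in\mathcal S_b$ satisfies $|\sqrt k/2-\rho|\le(1-30\gamma)r$.*

*Proof.* The vectors $c$ and $c-m$ differ in length by at most $2r$. So either their difference or their sum has length at most $2r+\sqrt2(\rho+r)\sin\theta\le14r$. Their difference is $m$, which is too long. Hence $\Delta=c-m/2$ satisfies $|\Delta|\le7r$.

If $y\equiv m \pmod 2$, then $x=(m+y)/2$ is a lattice point. If also $|y|/2=\rho+O(r)$, then with $\hat y=y/|y|$,

$$|x-c|=|y|/2-\Delta\cdot\hat y+O(r^2/\rho),\tag{C1}$$

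and the direction of $x-c$ is within $O(r/\rho)$ of $\hat y$. Averaging (C1) over $y=\pm m$ proves the first assertion.

Seen from $c$, the flight sweeps an arc of directions of length at least $\pi-\gamma$. One of the two directions perpendicular to $\Delta$ lies within $\gamma/2$ of this arc. So there is a subarc of length $3\gamma$ on which $|\Delta\cdot\hat y|\le28\gamma r$.

Suppose that a good $k$ as in the statement exists. Choose $y\equiv b$ with $|y|^2=k$ and with direction in the middle third of the subarc. Then the direction of $x-c$ is swept by the flight, and (C1) gives $\bigl||x-c|-\rho\bigr|<r$. The flight thus passes through the interior of disc $x$, a contradiction. ∎

### 2. Arithmetic

We use three known results. The letter $q$ denotes a prime.

**(a)** If $f$ is multiplicative and $0\le f\le1$, then [15, Chapter 0]
$$\sum_{k\le X}f(k)\le \frac{CX}{\log X}\exp\sum_{q\le X}\frac{f(q)}q.$$
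In particular, there are $O(X/\sqrt{\log X})$ sums of two squares up to $X$.

**(b)** For every open interval $I\subset(0,\pi/4)$, the primes $q=|\varpi|^2$ with $\varpi\in\mathbb Z[i]$ and $\arg\varpi\in I$ have positive density among the primes (Hecke [16]).

**(c)** For every $\varepsilon>0$ there is $H$ such that, for large $X$, the interval $(x,x+H\sqrt{\log X}]$ contains an odd sum of two squares for all $x\in[X,2X]$ outside a set of measure $\varepsilon X$. This is a case of the theorem of Matomäki and Radziwiłł on gaps in multiplicative sequences [17]. Without the parity condition it is due to Hooley [18].

The next lemma is a version, with parity, of the angular equidistribution of lattice points on most circles [19]. We include the short proof.

**Lemma 6.** *For fixed $\gamma$, the number of bad $k\le X$ is $o(X/\sqrt{\log X})$.*

*Proof.* Take $J=\lceil4\pi/\gamma\rceil$ disjoint intervals in $(\gamma/4,\gamma/2)$, and let $\mathcal P_1,\dots,\mathcal P_J$ be the corresponding disjoint sets of primes from (b). By (a) and (b), only $o(X/\sqrt{\log X})$ sums of two squares up to $X$ lack a prime factor in one of these sets.

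Let $k\in\mathcal S_b$ have a prime factor $|\varpi_j|^2\in\mathcal P_j$ for each $j$. Any $y$ of norm $k$ is divisible by $\varpi_j$ or by $\bar\varpi_j$. Exchanging one of these factors for the other preserves the norm. It also preserves the class, because $\varpi_j\equiv\bar\varpi_j\pmod2$.

We may therefore choose $y\equiv b$ of norm $k$ divisible by $\varpi_1\cdots\varpi_J$. Conjugate these factors one at a time. The argument of $y$ decreases in steps between $\gamma/2$ and $\gamma$, through at least a full turn. So $k$ is good. ∎

### 3. Proof of Lemma 4

Fix $\varepsilon>0$. An odd sum of two squares $k$ is the norm of some $y\equiv1$. The points $y,\ iy,\ (1+i)y,\ 2y$ lie in the four classes and have norms $k,k,2k,4k$. By (c), we can therefore choose $H$ so that, for large $P$, the interval

$$I_\rho=\bigl(4\rho^2,\ 4\rho^2+H\sqrt{\log P}\,\bigr]$$

meets all four sets $\mathcal S_b$, except for a set of $\rho\in[P,2P]$ of measure $\varepsilon P$. We then choose $\gamma$ with $\gamma H\le\varepsilon$. All relevant integers $k$ are $O(P^2)$.

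*Case $Pr>H\sqrt{\log P}$.* By Lemma 6, the set of $\rho$ for which $I_\rho$ contains a bad integer has measure $o(P)$. For the remaining $\rho$, each class has a good $k$ with
$$|\sqrt k/2-\rho|\le \frac{H\sqrt{\log P}}{8P}<\frac r8.$$
Lemma 5 then excludes critical flights.

*Case $Pr\le H\sqrt{\log P}$.* Suppose that there is a critical flight, and put $k=|m|^2$. By Lemma 5, one of the following holds.

- The integer $k$ is bad and $|\sqrt k/2-\rho|\le2r$. By Lemma 6, such $\rho$ have measure $o(rP^2/\sqrt{\log P})=o(P)$.
- The integer $k$ is good and $(1-30\gamma)r<|\sqrt k/2-\rho|\le(1+\gamma)r$. By (a), such $\rho$ have measure $O(\gamma rP^2/\sqrt{\log P})=O(\varepsilon P)$.

In both cases the exceptional proportion is $O(\varepsilon)+o(1)$, uniformly in small $r$. Since $\varepsilon$ is arbitrary, Lemma 4 follows. ∎

## Appendix D: Proof of Theorem 3

We use the upward crossings of the stem opening as a section. Its coordinates are the position $|x|<w/2$ and the angle $\alpha$ from the vertical. The invariant measure $\cos\alpha\,dx\,d\alpha$ has mass $2w$, and $\langle\cdot\rangle$ now denotes its normalised average. As in (5), $\lambda V_{\rm CH}=2w\langle\chi\rangle$.

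The modulus $L=|x|\cos\alpha$ of the angular momentum is conserved in the cap. After unfolding the flat base of the cap, the chords have half-length $\ell=\sqrt{1-L^2}$. Up to a null set, the orbits in the cap that reach the stem are those with $L<w/2$. Hence

$$V_{\rm CH}=2\pi hw+4\pi\int_0^{w/2}\sqrt{1-L^2}\,dL\sim2\pi(1+h)w.$$

These orbits have flux $\pi w$ through the arc. So the number $n$ of collisions with the arc per excursion has mean $\pi/2$.

Put
$$F(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad G(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix}.$$
Up to sign, a flight of length $t$ acts on transverse perturbations by $F(t)$, a flat wall acts trivially, and the arc acts by $G(-2/\ell)$ [12]. From the midpoint of one chord to the midpoint of the next, the action is
$$F(\ell)\,G(-2/\ell)\,F(\ell)=-G(2/\ell).$$
The midpoints of the first and last chords lie within $w/2$ of the points of entry and exit. One passage through the stem followed by one excursion in the cap therefore acts, up to sign, by

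$$M=G(2n/\ell)\,F(t),\qquad |t-2h/\cos\alpha|\le w.$$

For $w<2h$ these matrices have positive entries.

Fix $x/w$ and $\alpha$, and let $w\to0$. The first collision reverses the direction up to $O(w)$. By conservation of $L$, the particle then crosses the diameter at a point $x'$ with $|x'|=|x|(1+o(1))$. So $n=1$ for small $w$, and $|\alpha|$ changes by $O(w)$.

By invariance, for each fixed $j$ the product $M_j\cdots M_1$ of $j$ successive matrices converges in probability to $M(\alpha)^j$, where $M(\alpha)=G(2)F(2h/\cos\alpha)$. The logarithms of the norms are uniformly integrable, because $\langle n\rangle$ and $\langle t\rangle$ are bounded.

Norms are submultiplicative, and the upper left entries of positive matrices are supermultiplicative. Hence

$$\frac1j\bigl\langle\log(M_j\cdots M_1)_{11}\bigr\rangle\le\langle\chi\rangle\le\frac1j\bigl\langle\log\|M_j\cdots M_1\|\bigr\rangle.$$

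Let first $w\to0$ and then $j\to\infty$. Both bounds converge to the average logarithm of the spectral radius of $M(\alpha)$. Since $\operatorname{tr}M(\alpha)=2+4h/\cos\alpha$, this logarithm equals $2\operatorname{arsinh}\sqrt{h/\cos\alpha}$. Substituting in $\lambda=2w\langle\chi\rangle/V_{\rm CH}$ proves the theorem. ∎
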